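\documentclass[11pt,letterpaper,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\q}{\mathbf{q}}
\DeclareMathOperator{\Var}{Var}

\title[Scaling limits of solitons: a short proof]{A short proof of the scaling limits of solitons in the Box-Ball system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the invariance principle, the large deviation principle and the $\mathbb{L}^p$ law of large numbers of Olla, Sasada and Suda for a tagged soliton in the box-ball system, under Bernoulli product measures and two-sided Markov distributions. We show that, given a record at the origin, the tagged soliton is exactly a random walk with i.i.d.\ jumps, run on an independent clock which stays at a bounded distance from a renewal process. This is derived directly from the Takahashi--Satsuma algorithm and a local conservation law. The same identities give the strong correlation between distant solitons of equal size.
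\end{abstract}

\maketitle

\section{Introduction}

In an integrable many-body system, quasi-particles survive collisions and are only displaced by them. When the initial state is random, these displacements accumulate along the trajectory of a tagged quasi-particle. Their mean determines its effective velocity, and their fluctuations become visible in the diffusive scale. Fluctuations have been analysed rigorously for only a few models, see \cite{FO} for hard rods, \cite{AN} for the Toda lattice and \cite{OSS} for the box-ball system (BBS).

The BBS is a cellular automaton on $\{0,1\}^{\Z}$ due to Takahashi and Satsuma \cite{TS}. In one time step a carrier crosses $\Z$ from left to right, collecting every ball it meets and leaving one ball in each empty box as long as it has any. The quasi-particles are solitons of sizes $k\in\N$. An isolated $k$-soliton has velocity $k$, but it is stopped by larger solitons and pushed forward by smaller ones. Invariant measures of the BBS are studied in \cite{CKST,FG,FNRW}, and its hydrodynamic limit in \cite{CS}. The displacement $Y_k(n)$ of a tagged $k$-soliton up to time $n$ satisfies a law of large numbers (LLN) by \cite{FNRW}. Olla, Sasada and Suda proved the corresponding invariance principle and large deviation principle (LDP).

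\begin{claim}[Limit theorems for a tagged soliton, \cite{OSS}]\label{claim:main}
Let the initial law be a Bernoulli product measure or a stationary Markov distribution, with density below $1/2$, under which two neighbouring boxes can both be occupied. Then for every $k$ the recentered process $Y_k$ converges to a Brownian motion in the diffusive scale, and $Y_k(n)/n$ satisfies the LDP and converges in every $\mathbb{L}^p$.
\end{claim}

The precise statement is Theorem \ref{thm:main}. We will deduce it from the following description of the trajectory, which is made precise in Proposition \ref{prop:rep}.

\begin{claim}[The tagged soliton is a random walk]\label{claim:rep}
Given that the origin is a record, $Y_k(n)=S(F(n))$ for all $n$. Here $S$ is a random walk with i.i.d.\ steps, and $F$ is independent of $S$ and stays at a bounded random distance from a renewal counting process.
\end{claim}

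The proof in \cite{OSS} is built on the seat number configuration and the $k$-skip map \cite{MSSS,S}. It uses the linearization of the dynamics on $\Z$ with its offsets, solitons with volume, the invariant measures of \cite{FG} and their images under the skip map, and the LLN of \cite{FNRW}. With these tools $Y_k(n)$ is split into $k$ orthogonal terms, which are treated by a Skorokhod embedding and an invariance principle for mixing sequences.

Our proof of Claim \ref{claim:main} keeps only the $1$-skip map, in the form ``delete the first letter of every run''. Three observations replace the rest.
\begin{itemize}
\item A step of the Takahashi--Satsuma algorithm never changes which of the remaining letters begin a run. This identifies the solitons after the deletion (Lemma \ref{lem:static}).
\item The undeleted sites obey a local conservation law: such a site moves one step to the right if it is a record, and stays put otherwise. If labels are carried along with these sites, the deletion commutes with the dynamics and no offset appears (Lemma \ref{lem:dynamic}).
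\item Under repeated deletions, the length of a single jump satisfies a three-term recursion (Lemma \ref{lem:width}), in which different jumps use disjoint sets of independent variables. Hence the jumps are i.i.d.
\end{itemize}
The invariance principle is then Donsker's theorem for one random walk. The only facts about the BBS that we quote for Claim \ref{claim:main} are the formula for the inverse dynamics and the invariance of Markov distributions.

Several ideas come from earlier work. The skip map was introduced by Suda \cite{S}, who identified it with the $10$-elimination of \cite{MIT}. It is known that it lowers soliton sizes by one and commutes with the dynamics up to a shift, see \cite{MIT,KNTW,S}. Lemma \ref{lem:markov} is a form of results in \cite{FG,S}. We give direct proofs of all these facts. From \cite{OSS} we take the plan of following a soliton through successive skip maps until its motion is governed by the record times of one site, as well as the Markov argument in Lemma \ref{lem:clock} and the use of the G\"artner--Ellis theorem and H\"older's inequality for the LDP. For a single fixed $n$, the identity in law contained in Claim \ref{claim:rep} is implicit in \cite[Lemma 5.8]{OSS}. We have not found the statement for the whole trajectory in the literature.

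Section \ref{sec:BBS} contains the definitions and the main theorem. Section \ref{sec:skip} is deterministic and treats the skip map. Claim \ref{claim:rep} is proved in Section \ref{sec:markov}, and the main theorem in Section \ref{sec:proof}. Section \ref{sec:cor}, which is not needed for the main theorem, recovers the second result of \cite{OSS}, on strong correlations, without its moment assumption. Appendix \ref{app:const} matches our constants with those of \cite{OSS}.

\section{Box-Ball System}\label{sec:BBS}

\subsection{Dynamics}

A site $x$ is a \emph{record} of $\eta\in\{0,1\}^{\Z}$ if $\sum_{y=z}^{x}(2\eta(y)-1)<0$ for all $z\le x$. We write $r(\eta,x)$ for the indicator of this event. The time evolution flips every site except the records:
\[
T\eta(x):=1-\eta(x)-r(\eta,x).
\]
If $x$ is a record, then $\eta(x-1)=\eta(x)=0$, and $x+1$ is a record exactly when $\eta(x+1)=0$. In particular, $T\eta(x+1)=0$.

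A \emph{Dyck word} is a finite, possibly empty, word with equally many $1$s and $0$s, in which no prefix has more $0$s than $1$s. Records are the strict running minima of the walk with steps $2\eta-1$. Hence the word between two consecutive records is a Dyck word. Conversely, if $\eta=\cdots 0D_{-1}0D_00D_1\cdots$ with Dyck words $D_j$, then the separating $0$s are the records.

Let $\Omega$ be the set of configurations whose densities at $+\infty$ and $-\infty$ exist and are less than $1/2$, and let $\Omega_0:=\{\eta\in\Omega \,;\, r(\eta,0)=1\}$. We call $\eta$ \emph{regular} if, for every $n\ge0$, the records of $T^n\eta$ are unbounded in both directions. Under a $T$-invariant measure on $\Omega$, almost every $\eta$ is regular.

\subsection{Solitons}\label{subsec:soliton}

Let $\eta$ be regular. A \emph{run} is a maximal block of equal letters, and for $c\in\{0,1\}$ we put $\bar c:=1-c$. The Takahashi--Satsuma algorithm acts separately on each Dyck word between consecutive records. Let $n_1,n_2,\dots$ be the lengths of its runs, and let $h$ and $k$ be given by
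\begin{equation}\label{eq:TS}
n_1>\dots>n_h=k\le n_{h+1}.
\end{equation}
The $h$-th run and the next $k$ letters form a block $c^k\bar c^{\,k}$. The set of the $2k$ sites of this block is a \emph{$k$-soliton}. The block is removed, which leaves a Dyck word, and the step is repeated until the word is empty.

A soliton $\gamma$ thus has two \emph{halves}, one to the left of the other. The half made of $1$s is its \emph{head}, and the half made of $0$s is its \emph{tail}. Let $A(\gamma)<B(\gamma)$ be the first sites of the two halves, and put
\[
K(\gamma):=[A(\gamma),B(\gamma))\cap\Z,\qquad w(\gamma):=B(\gamma)-A(\gamma).
\]
Starting from $\gamma(0):=\gamma$, we define $\gamma(n+1)$ as the $k$-soliton of $T^{n+1}\eta$ whose head is the tail of $\gamma(n)$. Its existence, known from \cite{FNRW}, is proved again in Proposition \ref{prop:motion}.

We number the $k$-solitons by $i\in\Z$ in increasing order of $A$, so that number $1$ is the first one to the right of the last record in $(-\infty,0]$. If $\gamma$ is the $i$-th $k$-soliton, its displacement is
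\[
Y^i_k(n):=A(\gamma(n))-A(\gamma).
\]

\subsection{Scaling limits for solitons}

Let $\mu$ be the law of a two-sided stationary Markov chain on $\{0,1\}$ whose transition matrix $P=(p_{cd})$ satisfies
\begin{equation}\label{eq:P}
0<p_{11}<p_{00}<1 .
\end{equation}
These are exactly the stationary Markov distributions supported on $\Omega$ with $\mu(\eta(0)=\eta(1)=1)>0$. The Bernoulli product measures correspond to $p_{01}=p_{11}$. Put $\nu:=\mu(\,\cdot\mid\Omega_0)$.

We now define the constants in the theorem. With $a=a(P):=p_{01}p_{10}$, let
\begin{equation}\label{eq:Pprime}
p'_{cc}:=\frac{p_{cc}}{1-a},\qquad p'_{c\bar c}:=\frac{p_{c\bar c}\,p_{\bar c\bar c}}{1-a}.
\end{equation}
Then $P'$ is again a transition matrix satisfying \eqref{eq:P}. Let $P_0:=P$ and $P_\ell:=P_{\ell-1}'$, let $\mu_\ell,\nu_\ell$ be the measures associated with $P_\ell$, and set
\[
q_\ell:=a(P_{\ell-1})\in(0,1),\qquad \bar r_\ell:=1-2\mu_\ell(\eta(0)=1)\in(0,1).
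\]
The \emph{geometric law with parameter $q$} gives mass $(1-q)q^z$ to $z\in\Z_{\ge0}$. If $G$ is geometric with parameter $q_\ell$, we write
\[
\alpha_\ell:=\E[G],\qquad \beta_\ell:=\Var(G),\qquad
u_\ell(\lambda):=\log\E[e^{2\lambda G}],
\]
so that $u_\ell(\lambda)<\infty$ if and only if $q_\ell e^{2\lambda}<1$. Define numbers $m_\ell$ and functions $U_\ell=U_\ell(\lambda)$ by
\begin{align}
m_0&=0, & m_1&=1, & m_{\ell+1}&=2(1+\alpha_\ell)m_\ell-m_{\ell-1},\label{eq:m}\\
U_0&=0, & U_1&=\lambda, & U_{\ell+1}&=2U_\ell-U_{\ell-1}+u_\ell(U_\ell),\label{eq:U}
\end{align}
where $U_{\ell+1}:=\infty$ if $U_\ell=\infty$. Finally, let
\begin{align}
v_k&=v_k(\mu):=\bar r_k m_k,\notag\\
D_k&:=m_k^2\,\bar r_k(1-\bar r_k^2)+4\sum_{\ell=1}^{k-1}m_\ell^2\,\beta_\ell\, v_{k-\ell}(\mu_\ell),\label{eq:D}\\
\Phi_k(t)&:=\log\frac{\bar r_ke^t+\sqrt{\bar r_k^2e^{2t}+1-\bar r_k^2}}{1+\bar r_k},
\qquad \Lambda_k:=\Phi_k\circ U_k,\notag
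\end{align}
with $\Phi_k(\infty):=\infty$.

\begin{theorem}[{\cite[Theorem 2.1]{OSS}}]\label{thm:main}
Assume \eqref{eq:P}, and let $k\in\N$ and $i\in\Z$. The following statements hold under $\mu$ and under $\nu$.
\begin{enumerate}
\item\label{item:IP} For every $\mathbf{T}>0$, the process
\[
t\mapsto \frac1nY^i_k(\lfloor n^2t\rfloor)-ntv_k
\]
converges weakly in $D[0,\mathbf{T}]$ to a centered Brownian motion with variance $D_k>0$.
\item\label{item:LDP} The sequence $Y^i_k(n)/n$ satisfies the LDP with the good convex rate function $I_k(u):=\sup_{\lambda\in\R}\{\lambda u-\Lambda_k(\lambda)\}$, which is smooth in the interior of $\{I_k<\infty\}$.
\item\label{item:LLN} $Y^i_k(n)/n\to v_k$ almost surely and in $\mathbb{L}^p$ for every $p\ge1$.
\end{enumerate}
\end{theorem}

\section{The skip map for the BBS}\label{sec:skip}

Throughout this section $\eta$ is regular. We call $x$ a \emph{slot} if $\eta(x)=\eta(x-1)$, and write $\kappa(\eta,x)$ for the indicator of this event. Every record is a slot, and the non-slots are the first sites of the runs.

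An \emph{enumeration} is an increasing bijection $s$ from $\Z$ onto the set of slots. Given $s$, we define the \emph{reduction} $(\eta',\zeta)$ of $\eta$ by
\begin{equation}\label{eq:red}
\eta'(j):=\eta(s(j)),\qquad s(j+1)-s(j)=2+2\zeta(j)-\kappa(\eta',j+1).
\end{equation}
The sites strictly between $s(j)$ and $s(j+1)$ form the \emph{$j$-th gap}. The letter changes at each of them, so their number is even if and only if $\eta'(j+1)=\eta'(j)$. Hence $\zeta(j)\in\Z_{\ge0}$, and the $j$-th gap has $2\zeta(j)$ or $2\zeta(j)+1$ sites.

\subsection{Solitons and the reduction}

\begin{lemma}\label{lem:static}
\mbox{}
\begin{enumerate}
\item\label{item:rec} $r(\eta',j)=r(\eta,s(j))$ for all $j\in\Z$.
\item\label{item:one} The $1$-solitons of $\eta$ are the pairs $\{s(j)+2z-1,\,s(j)+2z\}$ with $j\in\Z$ and $1\le z\le\zeta(j)$.
\item\label{item:big} For $k\ge2$, the map $\gamma\mapsto\gamma':=s^{-1}(\gamma)$ is a bijection from the $k$-solitons of $\eta$ onto the $(k-1)$-solitons of $\eta'$. If $H$ is the head (resp.\ tail) of $\gamma'$, then the head (resp.\ tail) of $\gamma$ is $s(H)\cup\{s(\min H)-1\}$. In particular,
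\begin{equation}\label{eq:AB}
A(\gamma)=s(A(\gamma'))-1,\qquad B(\gamma)=s(B(\gamma'))-1 .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Deleting the first letter of each run of a Dyck word gives the same word as deleting all its factors $10$ simultaneously, and this is a Dyck word. So in $\eta'$ the records of $\eta$ separate Dyck words, which proves (\ref{item:rec}).

Now run the algorithm on one Dyck word of $\eta$, keeping the preceding record in front of it. A removed block $c^k\bar c^{\,k}$ is preceded by the letter $\bar c$, and it also ends with $\bar c$. Therefore the value of the letter preceding any surviving letter does not change. By induction, \emph{at every stage the surviving non-slots of $\eta$ are the first letters of the runs of the current word}. In particular, the non-slots in a soliton $\gamma$ are exactly $A(\gamma)$ and $B(\gamma)$.

The letter preceding a removed block is a slot, since by \eqref{eq:TS} it is the record or the end of a run of length $n_{h-1}\ge2$. So if $x$ is a non-slot, then $x+1$ is not removed before $x$. It follows that a $1$-soliton is a pair of adjacent non-slots, and that each half of a larger soliton begins with a non-slot $x$ and the slot $x+1$. Hence all sites of a gap, except possibly the last one, belong to $1$-solitons contained in that gap. This proves (\ref{item:one}).

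For (\ref{item:big}), it remains to follow the subword formed by the surviving slots. Initially it is the corresponding Dyck word of $\eta'$. A step with $k=1$ does not change it. Before a step with $k\ge2$, it begins with runs of lengths $n_1-1>\dots>n_h-1=k-1$, followed by a run of length at least $n_{h+1}-1\ge k-1$. So the algorithm, applied to the subword, removes exactly the $2k-2$ slots of the block. Thus the steps with $k\ge2$ are, in order, the steps of the algorithm for $\eta'$.
\end{proof}

\begin{lemma}\label{lem:width}
Let $\gamma$ be a soliton of size $k\ge2$. If $k\ge3$, let $\gamma''$ be the image of $\gamma'$ in a reduction of $\eta'$, and if $k=2$, put $w(\gamma''):=0$. Then
\[
w(\gamma)=2w(\gamma')-w(\gamma'')+2\sum_{j\in K(\gamma')}\zeta(j).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:AB} and \eqref{eq:red}, $w(\gamma)$ equals $\sum_{j\in K(\gamma')}(2+2\zeta(j))$ minus the number of slots of $\eta'$ in $[A(\gamma')+1,B(\gamma')+1)$. If $k=2$, this interval consists of the non-slot $B(\gamma')$. If $k\ge3$, then by \eqref{eq:AB} its endpoints are the slots of $\eta'$ with labels $A(\gamma'')$ and $B(\gamma'')$, so it contains $w(\gamma'')$ slots.
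\end{proof}

\subsection{Dynamics and the reduction}

Slots satisfy the conservation law
\begin{equation}\label{eq:cons}
\kappa(T\eta,x)=\kappa(\eta,x)-r(\eta,x)+r(\eta,x-1).
\end{equation}
Indeed, consider the letters at $x-1$ and $x$. If neither site is a record, both letters are flipped, and if both are records, neither is flipped. If only $x$ is a record, $00$ becomes $10$. If only $x-1$ is a record, $01$ becomes $00$.

Let
\[
F(\eta,x,n):=\sum_{t=0}^{n-1}r(T^t\eta,x)
\]
be the number of times before $n$ at which $x$ is a record. Summing \eqref{eq:cons} over space and time gives, for $x\le y$,
\begin{equation}\label{eq:flux}
F(\eta,y,n)-F(\eta,x,n)=\sum_{x<z\le y}\bigl(\kappa(\eta,z)-\kappa(T^n\eta,z)\bigr).
\end{equation}
Consequently, for all $x,y\in\Z$,
\begin{equation}\label{eq:lip}
|F(\eta,y,n)-F(\eta,x,n)|\le|y-x| .
\end{equation}

\begin{lemma}\label{lem:dynamic}
For every $n\ge0$, the map $s^n(j):=s(j)+F(\eta',j,n)$ is an enumeration of the slots of $T^n\eta$, and the corresponding reduction is $(T^n\eta',\zeta)$. In particular, $\eta'$ is regular.
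\end{lemma}

\begin{proof}
By iteration it suffices to treat $n=1$. By Lemma \ref{lem:static} (\ref{item:rec}), $s^1$ is obtained by moving each record one step to the right and leaving the other slots in place. By \eqref{eq:cons}, the number of labels $j$ with $s^1(j)=x$ is $\kappa(T\eta,x)$. Since $s^1$ is nondecreasing, it is an enumeration of the slots of $T\eta$.

The letter $T\eta(s^1(j))$ is $0$ if $s(j)$ is a record, and $1-\eta'(j)$ otherwise. In both cases it equals $T\eta'(j)$. Finally, \eqref{eq:cons} applied to $\eta'$ gives
\[
s^1(j+1)-s^1(j)+\kappa(T\eta',j+1)=s(j+1)-s(j)+\kappa(\eta',j+1),
\]
so $\zeta$ is unchanged. Regularity of $\eta'$ follows from Lemma \ref{lem:static} (\ref{item:rec}) applied to each $T^n\eta$.
\end{proof}

\begin{figure}[ht]
\[
\begin{array}{r|cccccccccc}
x & 0&1&2&3&4&5&6&7&8&9\\ \hline
\eta & \underline0&1&\underline1&0&1&0&\underline0&\underline0&\underline0&\underline0\\
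\text{label} & 0&&1&&&&2&3&4&5\\ \hline
T\eta & \underline0&\underline0&\underline0&1&0&1&\underline1&0&\underline0&\underline0\\
\text{label} & -1&0&1&&&&2&&3&4
\end{array}
\]
\caption{Slots (underlined) and their labels. In $\eta$, the $1$-soliton $\{3,4\}$ lies in gap $1$, and the $2$-soliton $\gamma=\{1,2,5,6\}$ has $\gamma'=\{1,2\}$. The first site of $\gamma$ jumps by $w(\gamma)=2+2\zeta(1)=4$.}
\end{figure}

\subsection{Motion of a tagged soliton}

Suppose that the origin is a record of $\eta$. Put $\eta_0:=\eta$, and let $(\eta_\ell,\zeta_\ell)$ be the reduction of $\eta_{\ell-1}$ for the enumeration with $s(0)=0$. Each $\eta_\ell$ is regular and has a record at the origin. The map $\eta\mapsto\eta_\ell$ is the $\ell$-skip map of \cite{S}. At time $n$ we always use the enumerations $s^n$, so that the reduction of $T^n\eta_{\ell-1}$ is $(T^n\eta_\ell,\zeta_\ell)$.

Let $\gamma_0$ be the $i$-th $k$-soliton of $\eta$, and put $\gamma_\ell:=\gamma_{\ell-1}'$ for $1\le\ell\le k-1$. By \eqref{eq:AB}, the reduction preserves the order of solitons and the side of the origin on which they lie. Hence $\gamma_\ell$ is the $i$-th $(k-\ell)$-soliton of $\eta_\ell$. Let $J$ be the index of the gap of $\eta_{k-1}$ containing the $1$-soliton $\gamma_{k-1}$. By Lemma \ref{lem:static} (\ref{item:one}), $J$ is determined by $i$ and $\zeta_k$. We call $n$ a \emph{jump time} if $J$ is a record of $T^n\eta_k$.

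\begin{proposition}\label{prop:motion}
For $0\le\ell\le k-1$ and $n\ge0$, the soliton $\gamma_\ell(n)$ is well defined, and
\begin{equation}\label{eq:jump}
A(\gamma_\ell(n+1))=
\begin{cases}
B(\gamma_\ell(n)) & \text{if $n$ is a jump time},\\
A(\gamma_\ell(n)) & \text{otherwise}.
\end{cases}
\end{equation}
Moreover, $w(\gamma_{k-1}(n))=1$, and with $w(\gamma_k(n)):=0$ we have, for $1\le\ell\le k-1$,
\begin{equation}\label{eq:rec}
w(\gamma_{\ell-1}(n))=2w(\gamma_\ell(n))-w(\gamma_{\ell+1}(n))+2\sum_{j\in K(\gamma_\ell(n))}\zeta_\ell(j).
\end{equation}
\end{proposition}

\begin{proof}
We use downward induction on $\ell$, writing $s^n$ for the enumeration of the slots of $T^n\eta_\ell$.

Let $\ell=k-1$. Then $\gamma_\ell=\{s(J)+2z-1,s(J)+2z\}$ for some $1\le z\le\zeta_k(J)$. By Lemmas \ref{lem:static} and \ref{lem:dynamic}, the pair $\{s^n(J)+2z-1,s^n(J)+2z\}$ is a $1$-soliton of $T^n\eta_\ell$ for every $n$. If $n$ is not a jump time, the pair stays in place and its letters are flipped. If $n$ is a jump time, then $s^n(J)$ is a record, so the pair reads $10$, and it moves one step to the right. In both cases the old tail belongs to the new pair and now carries a $1$. Thus these pairs are the solitons $\gamma_\ell(n)$, and \eqref{eq:jump} holds.

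Let $\ell<k-1$. For each $n$, consider the soliton of $T^n\eta_\ell$ whose image is $\gamma_{\ell+1}(n)$. No site $j$ of $\gamma_{\ell+1}(n)$ is a record of $T^n\eta_{\ell+1}$, so $s^{n+1}(j)=s^n(j)$ for all these sites. By Lemma \ref{lem:static} (\ref{item:big}), both \eqref{eq:jump} and the relation ``the tail at time $n$ is the head at time $n+1$'' therefore pass from level $\ell+1$ to level $\ell$. So these solitons are the $\gamma_\ell(n)$, and $\gamma_\ell(n)'=\gamma_{\ell+1}(n)$. Now \eqref{eq:rec} is Lemma \ref{lem:width} applied to $T^n\eta_{\ell-1}$.
\end{proof}

\section{Markov initial distributions}\label{sec:markov}

In this section and the next we assume \eqref{eq:P}. We use the following known facts. The second goes back to \cite[Corollary 3]{HMO}.

\begin{theorem*}[Theorems 1.1 and 1.8 in \cite{CKST}]
Let $R\eta(x):=\eta(-x)$. Then $\eta=RTR(T\eta)$ for all $\eta\in\Omega$. A stationary Markov distribution satisfying \eqref{eq:P} is $T$-invariant.
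\end{theorem*}

\subsection{The law of the reduction}

\begin{lemma}\label{lem:markov}
Let $\ell\ge1$. Under $\nu$, the configuration $\eta_\ell$ has law $\nu_\ell$, and $(\zeta_\ell(j))_{j\in\Z}$ is an i.i.d.\ geometric sequence with parameter $q_\ell$, independent of $\eta_\ell$.
\end{lemma}

\begin{proof}
By iteration it suffices to treat $\ell=1$. Starting from a slot with letter $c$, the chain reaches the next slot after exactly $2z$ changes of letter with probability $a^zp_{cc}=(1-a)a^zp'_{cc}$. It does so after exactly $2z+1$ changes with probability $a^zp_{c\bar c}p_{\bar c\bar c}=(1-a)a^zp'_{c\bar c}$.

Consider the event that $0=s(0)$ is a slot, that $\eta'(j)=c_j$ for $|j|\le M$, and that $\zeta(j)=z_j$ for $-M\le j<M$. It amounts to prescribing $\eta$ on $[s(-M)-1,s(M)]$. If $\pi$ is the stationary law of $P$, its $\mu$-probability is therefore
\[
\pi(c_{-M})\,p_{c_{-M}c_{-M}}\prod_{j=-M}^{M-1}p'_{c_jc_{j+1}}\,(1-a)a^{z_j}.
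\]
Since $\pi(0)p_{01}=\pi(1)p_{10}$, the weights $\pi(c)p_{cc}$ satisfy detailed balance for $P'$. So, given that $0$ is a slot, $\eta'$ has law $\mu_1$, and $\zeta$ is an independent i.i.d.\ geometric sequence with parameter $a=q_1$. It remains to condition further on $\{r(\eta,0)=1\}$, which is the event $\{r(\eta',0)=1\}$ by Lemma \ref{lem:static} (\ref{item:rec}).
\end{proof}

Since $q_k>0$, Lemmas \ref{lem:static} and \ref{lem:markov} show that the $i$-th $k$-soliton exists $\nu$-almost surely for every $i\in\Z$.

\subsection{The record times of a site}

\begin{lemma}\label{lem:clock}
We have $\mu_k(\Omega_0)=\bar r_k$ for every $k\ge0$. Under $\nu_k$, the times $0=t_0<t_1<\cdots$ at which the origin is a record have i.i.d.\ increments, with mean $\bar r_k^{-1}$ and variance $\bar r_k^{-2}-1$. Under both $\mu_k$ and $\nu_k$,
\begin{equation}\label{eq:Phi}
\lim_{n\to\infty}\frac1n\log\E\bigl[e^{tF(\eta,0,n)}\bigr]=\Phi_k(t),\qquad t\in\R .
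\end{equation}
\end{lemma}

\begin{proof}
Let $\eta$ have law $\mu_k$, and put $Z_n:=T^n\eta(0)$. By the definition of $T$, the sequence $(Z_h)_{h\ge n}$ is a function of $T^n\eta$ restricted to $(-\infty,0]$. By the formula for the inverse, $(Z_h)_{h\le n}$ is a function of $T^n\eta$ restricted to $[0,\infty)$. As $T^n\eta$ has the Markov law $\mu_k$, these restrictions are independent given $Z_n$. Hence $Z$ is a stationary Markov chain.

A $1$ is always followed by a $0$ in this chain, and $\mu_k(Z_n=1)=(1-\bar r_k)/2$. By stationarity, the probability of a transition from $0$ to $1$ is $g:=(1-\bar r_k)/(1+\bar r_k)$. The origin is a record at time $n$ if and only if $Z_n=Z_{n+1}=0$, which has probability $\bar r_k$.

Given $Z_0=Z_1=0$, the sequence $Z_2Z_3\cdots$ is a concatenation of independent words $(10)^G0$, where $G$ is geometric with parameter $g$. So the increments $t_h-t_{h-1}$ are independent copies of $1+2G$, which has the stated mean and variance.

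Finally, the expectations in \eqref{eq:Phi} are comparable, up to factors independent of $n$, to the row sums of the $n$-th power of the irreducible matrix
\[
\begin{pmatrix}(1-g)e^t& g\\ 1&0\end{pmatrix}.
\]
Its Perron--Frobenius eigenvalue is $e^{\Phi_k(t)}$.
\end{proof}

\subsection{The tagged soliton as a random walk}

Fix $k$ and $i$. Define random variables $w_k,w_{k-1},\dots,w_0$ by
\begin{equation}\label{eq:w}
w_k=0,\qquad w_{k-1}=1,\qquad w_{\ell-1}=2w_\ell-w_{\ell+1}+2N_\ell\quad(1\le\ell\le k-1),
\end{equation}
where, given $w_k,\dots,w_\ell$, the variable $N_\ell$ is a sum of $w_\ell$ independent geometric variables with parameter $q_\ell$. Note that $w_0>w_1>\dots>w_k$.

\begin{proposition}\label{prop:rep}
Under $\nu$, almost surely,
\[
Y^i_k(n)=S\bigl(F(\eta_k,J,n)\bigr)\qquad\text{for all }n\ge0,
\]
where $S$ is a random walk started at $0$ whose steps are independent copies of $w_0$. The random objects $S$, $J$ and $\eta_k$ are independent, and $\eta_k$ has law $\nu_k$.
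\end{proposition}

\begin{proof}
By Lemma \ref{lem:markov}, $\eta_k$ has law $\nu_k$ and is independent of $J$, which is a function of $\zeta_k$. By Lemma \ref{lem:clock} and \eqref{eq:lip}, there are infinitely many jump times. Let $w_\ell(h)$ and $K_\ell(h)$ be the values of $w(\gamma_\ell(n))$ and $K(\gamma_\ell(n))$ at the $h$-th jump time. By \eqref{eq:jump}, the formula for $Y^i_k$ holds with $S(h):=w_0(1)+\dots+w_0(h)$. Also by \eqref{eq:jump}, the intervals $K_\ell(1),K_\ell(2),\dots$ are consecutive, and in particular disjoint.

We claim that, given $(J,\eta_k)$, the pairs $(w_\ell(h),w_{\ell+1}(h))$, $h\ge1$, are independent copies of $(w_\ell,w_{\ell+1})$. This is trivial for $\ell=k-1$. Assume it for some $1\le\ell\le k-1$. These pairs, the intervals $K_\ell(h)$, and $(J,\eta_k)$ are all functions of $\eta_\ell$, and $\zeta_\ell$ is independent of $\eta_\ell$. So, given $\eta_\ell$, the sums $\sum_{j\in K_\ell(h)}\zeta_\ell(j)$ are independent, and the $h$-th one is a sum of $w_\ell(h)$ independent geometric variables with parameter $q_\ell$. Comparing \eqref{eq:rec} with \eqref{eq:w} gives the claim for $\ell-1$. The case $\ell=0$ completes the proof.
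\end{proof}

\begin{lemma}\label{lem:step}
We have $\log\E[e^{\lambda w_0}]=U_k(\lambda)$ for all $\lambda\in\R$. The set $\{U_k<\infty\}$ is an interval $(-\infty,\delta_k)$, with $\delta_1=\infty$ and $0<\delta_k<\infty$ for $k\ge2$. Moreover,
\[
\E[w_0]=m_k,\qquad \bar r_k\Var(w_0)=4\sum_{\ell=1}^{k-1}m_\ell^2\,\beta_\ell\,v_{k-\ell}(\mu_\ell).
\]
\end{lemma}

\begin{proof}
When $U_\ell<\infty$, put $E_\ell:=\E[\exp(U_\ell w_{\ell-1}-U_{\ell-1}w_\ell)]$. For $\ell<k$, integrating out $N_\ell$ and using \eqref{eq:U} gives $E_\ell=E_{\ell+1}$ if $u_\ell(U_\ell)<\infty$, and $E_\ell=\infty$ otherwise. Since $E_1=\E[e^{\lambda w_0}]$ and $E_k=e^{U_k}$, the first assertion follows.

By induction in \eqref{eq:U}, the set $\{U_\ell<\infty\}$ is open, $U_\ell$ is continuous on it, and $U_\ell(0)=0$. Also, $U_k$ is nondecreasing by the first assertion, and $U_2(\lambda)=\infty$ for large $\lambda$. This gives the second assertion. In particular, $w_0$ has all moments.

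Put $M_\ell:=m_\ell w_{\ell-1}-m_{\ell-1}w_\ell$, so that $M_1=w_0$ and $M_k=m_k$. By \eqref{eq:m} and \eqref{eq:w},
\[
M_\ell-M_{\ell+1}=2m_\ell(N_\ell-\alpha_\ell w_\ell).
\]
As $\ell$ decreases, these are martingale differences, with variances $4m_\ell^2\beta_\ell\E[w_\ell]$. Hence $\E[w_0]=m_k$, that is, $\bar r_k\E[w_0]=v_k(\mu)$. The same identity for $\mu_\ell$ and the size $k-\ell$ reads $\bar r_k\E[w_\ell]=v_{k-\ell}(\mu_\ell)$. Summing the variances finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Write $Y(n):=Y^i_k(n)$ and $F(n):=F(\eta_k,J,n)$. We first relate $\mu$ to $\nu$. The process $Y$ does not change if we translate $\eta$ so that its last record in $(-\infty,0]$ is at the origin. So we may replace $\mu$ by the law $\tilde\mu$ of the translated configuration. Let $L\ge1$ be the first positive record. Summing over the length $x$ of the translation and using the shift invariance of $\mu$, we get
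\begin{equation}\label{eq:palm}
d\tilde\mu=\sum_{x\ge0}\mathbf{1}_{\Omega_0\cap\{L>x\}}\,d\mu=\bar r_0\,L\,d\nu .
\end{equation}
On $\Omega_0\cap\{L>n\}$ we have $\eta(1)+\dots+\eta(n)\ge n/2$. For an irreducible two-state chain with density below $1/2$ this has exponentially small probability \cite[Theorem 3.1.2]{DZ}. Thus $L$ has all moments under $\nu$.

\subsection{Proof of (\ref{item:IP})}

We work under $\nu$. Let $0=t_0<t_1<\cdots$ be the times $n$ at which the origin is a record of $T^n\eta_k$. By Proposition \ref{prop:rep} and Lemmas \ref{lem:clock} and \ref{lem:step},
\[
\Sigma(h):=S(h)-v_kt_h
\]
is a random walk with i.i.d.\ centered steps of variance
\[
\Var(w_0)+v_k^2(\bar r_k^{-2}-1)=D_k/\bar r_k>0 .
\]

The number $F(\eta_k,0,n)$ is the least $h$ with $t_h\ge n$. By \eqref{eq:lip} it differs from $F(n)$ by at most $|J|$, and both numbers are at most $n$. Hence $F(n)/n\to\bar r_k$ almost surely. Since the increments $t_h-t_{h-1}$ are i.i.d.\ and square integrable, we also have
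\[
|t_{F(n)}-n|\le(|J|+1)\max_{1\le h\le n}(t_h-t_{h-1})=o(\sqrt n)\quad\text{a.s.}
\]
Therefore
\begin{equation}\label{eq:approx}
Y(n)-v_kn=\Sigma(F(n))+o(\sqrt n)\quad\text{a.s.}
\end{equation}
By \eqref{eq:palm}, these almost sure statements hold under $\tilde\mu$ as well.

By Donsker's theorem, $n^{-1}\Sigma(\lfloor n^2\,\cdot\,\rfloor)$ converges weakly under $\nu$ to a Brownian motion with variance $D_k/\bar r_k$. Donsker's theorem remains true when the underlying probability is replaced by an absolutely continuous one \cite[Theorem 14.2]{B}, so the same convergence holds under $\tilde\mu$. The time changes $n^{-2}F(\lfloor n^2t\rfloor)$ converge almost surely to $\bar r_kt$, uniformly on $[0,\mathbf{T}]$. Since Brownian motion is continuous, the two limits can be composed \cite[Section 14]{B}. With \eqref{eq:approx}, this proves (\ref{item:IP}).

\subsection{Proof of (\ref{item:LDP})}

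Fix $j$ with $\nu(J=j)>0$. Since $J$ is independent of $\eta_k$, for every $t\in\R$ we have
\[
\nu(J=j)\,e^{-|tj|}\,\E_{\nu_k}\bigl[e^{tF(\eta,0,n)}\bigr]
\le \E_\nu\bigl[e^{tF(n)}\bigr]
\le \bar r_k^{-1}\,\E_{\mu_k}\bigl[e^{tF(\eta,0,n)}\bigr].
\]
The lower bound uses \eqref{eq:lip}. The upper bound uses $\nu_k\le\bar r_k^{-1}\mu_k$ and the shift invariance of $\mu_k$. By Proposition \ref{prop:rep} and Lemma \ref{lem:step}, $\E_\nu[e^{\lambda Y(n)}]$ equals $\E_\nu[e^{U_k(\lambda)F(n)}]$ if $\lambda<\delta_k$, and it is infinite for large $n$ otherwise. So \eqref{eq:Phi} gives
\begin{equation}\label{eq:Lambda}
\lim_{n\to\infty}\frac1n\log\E_\nu\bigl[e^{\lambda Y(n)}\bigr]=\Lambda_k(\lambda),\qquad\lambda\in\R.
\end{equation}
By \eqref{eq:palm} and H\"older's inequality, for every $p>1$ there is a finite $C_p$ such that
\[
\bar r_0\,\E_\nu\bigl[e^{\lambda Y(n)}\bigr]\le\E_\mu\bigl[e^{\lambda Y(n)}\bigr]\le C_p\,\E_\nu\bigl[e^{p\lambda Y(n)}\bigr]^{1/p}.
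\]
Letting $n\to\infty$ and then $p\downarrow1$, we obtain \eqref{eq:Lambda} under $\mu$ as well.

The function $\Phi_k'(t)=(1+(\bar r_k^{-2}-1)e^{-2t})^{-1/2}$ increases from $0$ to $1$ and has a positive derivative. As $U_k$ is the logarithmic moment generating function of $w_0\ge1$, it is smooth and convex on $(-\infty,\delta_k)$, with $U_k'\ge1$. Hence $\Lambda_k$ is smooth there, with $\Lambda_k'>0$ and $\Lambda_k''>0$. If $\delta_k<\infty$, monotone convergence gives $U_k(\lambda)\to U_k(\delta_k)=\infty$ as $\lambda\uparrow\delta_k$, so $\Lambda_k$ and $\Lambda_k'$ tend to $\infty$. Thus $\Lambda_k$ is finite near $0$, lower semicontinuous and essentially smooth. The G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ} yields the LDP with the good convex rate function $I_k$.

Since $\Lambda_k$ is bounded below, $\Lambda_k'\to0$ at $-\infty$. So $\Lambda_k'$ is a diffeomorphism from $(-\infty,\delta_k)$ onto $(0,1)$ if $k=1$, and onto $(0,\infty)$ if $k\ge2$. The Legendre transform $I_k$ is therefore smooth on that interval and infinite outside its closure. This proves (\ref{item:LDP}).

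\subsection{Proof of (\ref{item:LLN})}

The almost sure convergence follows from \eqref{eq:approx} and the strong LLN for $\Sigma$. Since $0\le Y(n)\le S(n)$ and $w_0$ has all moments, $Y(n)/n$ is bounded in every $\mathbb{L}^p(\nu)$. By \eqref{eq:palm} and the Schwarz inequality, it is also bounded in every $\mathbb{L}^p(\mu)$. Uniform integrability gives (\ref{item:LLN}), and Theorem \ref{thm:main} is proved. \qed

\section{Strong correlations between solitons}\label{sec:cor}

The identities \eqref{eq:flux} and \eqref{eq:rec} also compare two solitons of the same size, and this does not require the Markov property. In this section $\nu$ is the law of a regular configuration with a record at the origin, and we assume the following.
\begin{itemize}
\item[(H1)] For $1\le\ell\le k$, the sequence $\zeta_\ell$ is i.i.d.\ geometric with a parameter $q_\ell\in[0,1)$, and is independent of $\eta_\ell$. Moreover, $q_k>0$.
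\item[(H2)] The law of $\eta_k$ is $\mu_k(\,\cdot\mid\Omega_0)$, for some $T$-invariant and shift-ergodic probability measure $\mu_k$ on $\Omega$.
\end{itemize}

\begin{theorem}\label{thm:cor}
Assume \textup{(H1)} and \textup{(H2)}, and let $i_n,\hat\imath_n$ be integers of order $O(n)$. Then
\[
\lim_{n\to\infty}\ \sup_{t\in\Z_{\ge0}}\ \frac1{n^2}\,\E_\nu\Bigl[\bigl|Y^{i_n}_k(t)-Y^{\hat\imath_n}_k(t)\bigr|^2\Bigr]=0 .
\]
The same holds if, among $k$-solitons with a common value of $J$, only the leftmost one is numbered.
\end{theorem}

\begin{remark}
By Lemma \ref{lem:markov}, the assumptions hold in the setting of Theorem \ref{thm:main}. They also hold for the $\q$-statistics of \cite{FG,OSS} with $q_k>0$, conditioned on $\Omega_0$. Indeed, by Lemma \ref{lem:static} the $\zeta_\ell$ are the components of the slot decomposition of \cite{FNRW}, which for these measures are independent i.i.d.\ geometric sequences. The configuration $\eta_\ell$ is determined by $(\zeta_h)_{h>\ell}$, and its law is again a conditioned $\q$-statistics \cite[Section 5]{S}. Finally, $\q$-statistics are $T$-invariant and shift-ergodic \cite{FNRW,FG}. The second numbering is that of solitons with volume in \cite{OSS}, so the choice $t=n^2$ gives \cite[Theorem 4.11]{OSS}.
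\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:cor}]
Quantities attached to the second soliton carry a hat, and all estimates are uniform in $t$. In either numbering, $J$ is a function of $\zeta_k$, and it is one of the first $|i_n|+1$ indices $j$ with $\zeta_k(j)>0$ on one side of the origin. So $\|J\|_2=O(n)$. By \eqref{eq:red}, $|A(\gamma_{k-1})|$ is at most $2(|J|+1)$ plus twice the sum of these $|i_n|+1$ values of $\zeta_k$. By \eqref{eq:red}, \eqref{eq:AB} and (H1),
\[
\E|A(\gamma_{\ell-1})|\le2(1+\alpha_\ell)\,\E|A(\gamma_\ell)|+1 .
\]
Hence $\E|A(\gamma_\ell)|=O(n)$ for all $\ell<k$. The same bounds hold for the second soliton.

For $\ell<k$, let $V_\ell:=[A(\gamma_\ell),A(\gamma_\ell(t)))\cap\Z$ and $\Delta_\ell:=|V_\ell|-|\hat V_\ell|$, and put $\Delta_k:=0$. We show by downward induction that $\|\Delta_\ell\|_2=o(n)$. The case $\ell=0$ is the theorem.

By Proposition \ref{prop:motion}, $\Delta_{k-1}=F(\eta_k,J,t)-F(\eta_k,\hat J,t)$. Under $\mu_k$, the right side of \eqref{eq:flux} is a difference of two ergodic sums with the same law. By the mean ergodic theorem and (H2), for every $\varepsilon>0$ there is a finite $C_\varepsilon$ such that
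\[
\E\bigl[|F(\eta_k,y,t)-F(\eta_k,x,t)|^2\bigr]\le\varepsilon(y-x)^2+C_\varepsilon\qquad\text{for all }x,y,t.
\]
Since $(J,\hat J)$ is independent of $\eta_k$, we get $\|\Delta_{k-1}\|_2=o(n)$.

For $1\le\ell\le k-1$, summing \eqref{eq:rec} over the jump times before $t$ for each soliton gives
\[
\Delta_{\ell-1}=2(1+\alpha_\ell)\Delta_\ell-\Delta_{\ell+1}
+2\sum_{j\in\Z}\bigl(\mathbf{1}_{V_\ell}(j)-\mathbf{1}_{\hat V_\ell}(j)\bigr)\bigl(\zeta_\ell(j)-\alpha_\ell\bigr).
\]
The intervals $V_\ell$ and $\hat V_\ell$ are functions of $\eta_\ell$. So by (H1) the last sum has second moment
\[
\beta_\ell\,\E|V_\ell\,\triangle\,\hat V_\ell|\le\beta_\ell\bigl(2\,\E|A(\gamma_\ell)-A(\hat\gamma_\ell)|+\E|\Delta_\ell|\bigr)=O(n).
\]
This completes the induction.
\end{proof}

\appendix

\section{Comparison of the constants}\label{app:const}

Put $b:=p_{00}p_{11}$. The map \eqref{eq:Pprime} sends $(a,b)$ to $(ab/(1-a)^2,\,b/(1-a)^2)$, and hence
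\[
q_\ell=ab^{\ell-1}\prod_{h=1}^{\ell-1}(1-q_h)^{-2(\ell-h)} .
\]
This is the sequence $\q$ attached to $\mu$ in \cite[Section 4.1]{OSS}, and $\mu_\ell$ corresponds to the shifted sequence $\theta^\ell\q$. By Theorem \ref{thm:main} (\ref{item:LLN}), $v_k$ is the effective velocity $v_k^{\mathrm{eff}}(\q)$. In the notation of \cite{OSS} we therefore have
\begin{gather*}
\bar r_\ell=v_1^{\mathrm{eff}}(\theta^{\ell-1}\q),\qquad
m_\ell=\frac{v_\ell^{\mathrm{eff}}(\q)}{v_1^{\mathrm{eff}}(\theta^{\ell-1}\q)},\\
v_{k-\ell}(\mu_\ell)=v_{k-\ell}^{\mathrm{eff}}(\theta^\ell\q),\qquad
\bar r_k(1-\bar r_k^2)=G_k(\q).
\end{gather*}
With these substitutions, \eqref{eq:D} is the variance $D_k(\q)$ of \cite[Theorem 4.7]{OSS}. Summing \eqref{eq:U} twice gives
\[
U_k(\lambda)=k\lambda+\sum_{\ell=1}^{k-1}(k-\ell)\,u_\ell(U_\ell(\lambda)),
\]
which is the recursion defining $U_{\q,k}$ in \cite[Section 5]{OSS}. The function $\Phi_k$ is $\Lambda^M_{\q,k}$ of \cite[Theorem 4.13]{OSS}. So the rate functions agree as well.

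\end{document}
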